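\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\tp}{\textup{tp}}
\newcommand{\acl}{\textup{acl}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\hol}{\textup{hol}}
\newcommand{\Hol}{\textup{Hol}}
\newcommand{\na}{\subseteq_{na}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{The complexity of the Schr\"{o}der-Bernstein property\\for countable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

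\maketitle

\begin{abstract}
A theory has the Schr\"{o}der-Bernstein property when its models are determined up to isomorphism by their elementary bi-embeddability classes. We prove the following about countable complete theories:

1. The Schr\"{o}der-Bernstein property is $\Pi^2_1$-complete.

2. For every positive integer $n$, there is a theory whose largest bi-embeddability class contains exactly $n$ isomorphism types.

3. Naming one algebraic element can destroy the property.

The first result determines the exact complexity of the characterization problem, and rules out any characterization that quantifies only over countable objects. The other two refute conjectures of Goodrick.
\end{abstract}

\section{Introduction}

This paper is about the problem of recognizing the theories in the following class.

\begin{definition}
Two structures are \emph{siblings} if each embeds elementarily into the other. We count siblings up to isomorphism. A theory has the \emph{Schr\"{o}der-Bernstein property} (\emph{SB}) if each of its models has just one sibling, namely itself.
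\end{definition}

Nurmagambetov \cite{nur} proved that the $\omega$-stable theories with SB are exactly the nonmultidimensional ones. The central problem since then has been to find a comparable criterion for all countable theories. A necessary condition was found by Goodrick (\cite{thesis}, \cite{goodrick}; see also Theorem~1.3 of \cite{GL}):

\begin{thm}
\label{necessary}
Every countable complete theory with SB is superstable and nonmultidimensional and has NOTOP.
\end{thm}

Goodrick and Laskowski \cite{GL} then solved the weakly minimal case:

\begin{thm}
\label{wm}
A countable weakly minimal theory fails SB exactly when there are a $U$-rank-$1$ type $q \in S(\acl^{eq}(\emptyset))$ and an automorphism $f$ of the monster model such that $f^n(q)$ is almost orthogonal to $q \otimes \ldots \otimes f^{n-1}(q)$ for all $n$. In that case some model has infinitely many siblings.
\end{thm}

They deduced that SB is a $\Pi^1_1$ property of weakly minimal theories, and hence absolute. In \cite{GL2} they characterized SB for the $a$-saturated models of a superstable theory, and determined which theories acquire SB after enough constants are named. For arbitrary theories, Goodrick made several conjectures in section~2 of \cite{goodrick}, among them:

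(A) SB is equivalent to classifiability together with the absence of ``wandering'' types, a condition similar to the one in Theorem~\ref{wm}.

(B) If SB fails, then some model has infinitely many siblings.

(C) SB is preserved by naming constants.

Our main theorem says exactly how complicated a criterion for SB has to be. We identify countable theories with reals, that is, with elements of $2^\omega$. A formula is $\Sigma^2_1$ if it has the form $\exists \mathcal{X} \subseteq 2^\omega \, \psi(\mathcal{X}, u)$, where the quantifiers of $\psi$ range over natural numbers and reals. Negations of such formulas are $\Pi^2_1$. All our proofs take place in ZFC.

\begin{thm}
\label{main}
The set of countable complete theories with SB is $\Pi^2_1$-complete. More precisely:

1. There is a $\Sigma^2_1$ formula $\sigma$ such that a countable complete theory $T$ fails SB if and only if $\sigma(T)$ holds.

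2. For every $\Sigma^2_1$ formula $\varphi(u)$ there is a computable map $u \mapsto T_{\varphi,u}$ from reals to countable complete theories such that $T_{\varphi,u}$ fails SB if and only if $\varphi(u)$ holds. Moreover, every model of $T_{\varphi,u}$ has at most two siblings, and every model of size less than $2^{\aleph_0}$ has only one.
\end{thm}

\begin{cor}
The set of countable complete theories with SB is not projective, or even $\Sigma^2_1$ in a real parameter. Every $\Pi^2_1$ sentence is provably equivalent to SB for some decidable complete theory. On the other hand, the failure of SB is preserved by every forcing that adds no reals.
\end{cor}

\begin{proof}
For the first assertion, apply part~2 to a universal $\Sigma^2_1$ formula and diagonalize. The second is part~2 without the parameter $u$. The third follows from part~1, since a witness to a $\Sigma^2_1$ formula remains a witness if no reals are added.
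\end{proof}

For example, there is a decidable theory which has SB just in case every real is constructible, and another which has SB just in case there is no P-point. For countable theories the condition in (A) can be tested on countable models, as can the usual dividing lines of classification theory. So (A) is false, and no amendment of the same kind can be true.

The construction behind Theorem~\ref{main} begins with counterexamples to (B) and (C).

\begin{thm}
\label{finite}
1. For every positive integer $n$, there is a countable complete theory such that each model has at most $n$ siblings and some countable model has exactly $n$.

2. There are a countable complete theory with SB and an element of $\acl(\emptyset)$ such that naming this element gives a theory without SB.
\end{thm}

Individual structures with a prescribed finite number of siblings under ordinary embeddings were constructed by Tateno (see \cite{ALTW}). The point of Theorem~\ref{finite} is that the bound holds for every model of a complete theory, in every cardinality.

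Section~2 contains preliminaries. In section~3 we associate a complete theory to a definable graph and classify its models. Section~4 uses this to prove Theorem~\ref{finite}, and section~5 proves part~2 of Theorem~\ref{main}. In section~6 we turn to arbitrary countable theories, prove an upward absoluteness theorem (Theorem~\ref{upward}), and deduce part~1.

\section{Preliminaries}

Our references for stability theory, which is needed only in section~6, are \cite{pillay} and \cite{shelah}.

We allow countably many sorts and use imaginaries freely. This does not affect the results. When a theory with infinitely many sorts is rewritten in one sort, its models acquire only a structureless set of unsorted elements, and this set has the same size in any two siblings.

We will use the set-theoretic Schr\"{o}der-Bernstein theorem in the form given by its usual proof.

\begin{fact}
\label{CB}
If $f : X \to X'$ and $g : X' \to X$ are injective, then there is a bijection $h : X \to X'$ such that, for each $x$, either $h(x) = f(x)$ or $g(h(x)) = x$.
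\end{fact}

We also need a routine normal form. Call $A \subseteq 2^\omega \times 2^\omega$ \emph{total} if its projection to the first coordinate is all of $2^\omega$.

\begin{lem}
\label{normal}
For every $\Sigma^2_1$ formula $\varphi(u)$, there are $k \geq 2$ and closed sets $C_m \subseteq (2^\omega \times 2^\omega)^k$ $(m < \omega)$, given by trees uniformly computable from $m$ and $u$, such that $\varphi(u)$ holds if and only if some total $A$ satisfies $A^k \cap C_m = \emptyset$ for all $m$.
\end{lem}

\begin{proof}
Write $\varphi$ as $\exists \mathcal{X} \, \psi$, and represent the number $n$ by the real $0^n 1 0^\omega$. Then $\psi$ becomes a first-order sentence about a structure with universe $2^\omega$, having a predicate for $\mathcal{X}$ and finitely many relations which are $\Delta^0_2$ in $u$. Replace $\mathcal{X}$ by its characteristic function and Skolemize. Merge the resulting functions $h_i$ into a single $h : 2^\omega \to 2^\omega$ by writing $h_i(\bar{x}) = h(\langle i, \bar{x} \rangle)$, where $\langle \cdot \rangle$ is a computable injective coding.

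After unnesting terms, $\varphi(u)$ says that there is an $h$ such that
$$\big( (x_1, h(x_1)), \ldots, (x_k, h(x_k)) \big) \in \Theta \quad \textup{for all } x_1, \ldots, x_k \in 2^\omega,$$
where $\Theta$ is $\Delta^0_2$ in $u$. We may assume that $k \geq 2$ and that $\Theta$ includes the condition $x_1 = x_2 \to y_1 = y_2$ on its arguments $(x_i,y_i)$. The graphs of such functions $h$ are then exactly the total sets $A$ with $A^k \subseteq \Theta$. Finally, the complement of $\Theta$ is $\Sigma^0_2$ in $u$, so it has the form $\bigcup_m C_m$.
\end{proof}

A \emph{torsor} for an abelian group is a nonempty set on which the group acts regularly. We write such actions additively, so that the difference of two points of a torsor is an element of the group.

\section{Theories built from graphs}

Fix a prime $p$, and let $F$ be the field with $p$ elements. Let $K = F^\omega$, let $\delta_n \in K$ be the $n$th unit vector, and let $K_0$ be the span of the $\delta_n$. We write $\one$ for the vector $(1,1,\ldots)$, which is not in $K_0$. The theories we construct all have a sort for $F$, with every element named.

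In this section we expand a given theory so that each model carries a coloring of the vertices of a graph by cosets of a subspace of $K$. The coloring is not definable, and it is trivial in saturated models, but every isomorphism has to respect it. Torsors for a group with many subgroups of finite index are a familiar source of examples (see section~3 of \cite{goodrick} and Example~2.3 of \cite{BHHL}). Here we join such torsors freely along the edges of a graph.

\begin{definition}
Let $S$ be a countable complete theory. A \emph{connection} in $S$ consists of the following $\emptyset$-definable data:

1. A nonempty set $V$ of vertices, and sets $E_m$ $(m < \omega)$ of edges, with maps assigning to $e \in E_m$ its endpoints $e^-, e^+ \in V$. The edge set $E$ is the disjoint union of the $E_m$.

2. For each $n$, a family of $F$-torsors $P_n(v)$, for $v \in V$.

3. For each $n$ and $m$, a family of torsor isomorphisms $\tau_{n,e} : P_n(e^-) \to P_n(e^+)$, for $e \in E_m$.

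We write $P(v)$ for the $K$-torsor $\prod_n P_n(v)$, and $\tau_e$ for $\prod_n \tau_{n,e}$. We require that for each $n$, one of the sets $E_m$ consists of a loop at every vertex, with $\tau_e$ equal to translation by $\delta_n$. These \emph{standard loops} will be tacitly included in all our examples.
\end{definition}

Fix a connection. Paths may traverse edges in either direction. For $B \models S$, let $Z(B)$ be the $F$-space of \emph{cycles}, that is, of finite formal sums $\sum a_e e$ with $\sum a_e (e^+ - e^-) = 0$. Choose $u_v \in P(v)$ for each $v$, and define the \emph{holonomy} map $\hol : Z(B) \to K$ by
$$\hol \Big( \sum a_e e \Big) = \sum a_e \big( \tau_e(u_{e^-}) - u_{e^+} \big).$$
This linear map does not depend on the choice of the $u_v$, and transport around a closed path is translation by its holonomy. Let $H(B)$ be the image of $\hol$. The standard loops ensure that $K_0 \subseteq H(B)$.

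\begin{definition}
The \emph{theory of the connection}, called $T$ for the rest of this section, describes structures $N = (B, G, Y)$ as follows.

1. The \emph{base} $B$ is a model of $S$.

2. $G$ is an $F$-space with linear maps $\chi_n : G \to F$. We write $\chi = (\chi_n)_n : G \to K$.

3. $Y$ is fibered over $V$, each fiber $Y(v)$ is a $G$-torsor, and there are maps $\chi_n : Y(v) \to P_n(v)$ such that $\chi(y + g) = \chi(y) + \chi(g)$.

4. There are torsor isomorphisms $\sigma_e : Y(e^-) \to Y(e^+)$, given by one relation symbol for each $E_m$, such that $\chi \circ \sigma_e = \tau_e \circ \chi$.

5. The holonomy map $\Hol : Z(B) \to G$, defined from the $\sigma_e$ just as $\hol$ was defined from the $\tau_e$, is injective.
\end{definition}

Condition~5 is an axiom scheme, with one axiom for each choice of finitely many edge sets and nonzero coefficients. Note that $\chi \circ \Hol = \hol$. Let $D(N) \subseteq G$ be the image of $\Hol$. It is the union of the $\emptyset$-definable sets $D_k$, where $D_k$ comes from the cycles with at most $k$ edges, all in $E_0 \cup \ldots \cup E_k$.

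\begin{lem}
\label{lift}
Let $N, N' \models T$. Suppose that $\alpha : B \to B'$ is elementary, and that $\beta : G \to G'$ is a linear injection with $\chi \circ \beta = \chi$ and $\beta \circ \Hol = \Hol \circ \alpha$. Suppose also that for one vertex $v$ in each component of the graph of $B$, we are given $y_v \in Y(v)$ and $y'_v \in Y'(\alpha v)$ with $\chi(y'_v) = \alpha(\chi(y_v))$. Then there is a unique embedding $N \to N'$ which extends $\alpha$ and $\beta$ and sends each $y_v$ to $y'_v$.
\end{lem}

\begin{proof}
Write $\sigma_\pi$ for transport along a path $\pi$. If $\pi$ starts at a chosen vertex $v$, then we must send $\sigma_\pi(y_v) + g$ to $\sigma_{\alpha \pi}(y'_v) + \beta(g)$. Two paths with the same endpoints differ by a cycle, so the equation $\beta \circ \Hol = \Hol \circ \alpha$ makes this well defined. The map is injective and respects the action and the $\sigma_e$. It respects $\chi$ because $\chi \circ \sigma_\pi = \tau_\pi \circ \chi$.
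\end{proof}

Call an embedding $N \to N'$ of models of $T$ \emph{strong} if it is elementary on the base and induces an injection $G / D(N) \to G' / D(N')$. Elementary embeddings are strong, and so are composites of strong embeddings.

\begin{prop}
\label{complete}
Any two models of $T$ are elementarily equivalent, and every strong embedding is elementary.
\end{prop}

\begin{proof}
Let $N' \models T$ be $\aleph_1$-saturated.

\begin{claim}
\label{generic}
For every $u \in K$ and every countable subspace $G_0 \subseteq G'$, there is $g \in G' \setminus (G_0 + D(N'))$ with $\chi(g) = u$.
\end{claim}

\begin{proof}
By saturation, it is enough to match the first $n$ coordinates of $u$ while avoiding finitely many translates of some $D_k$. Let $\ell_j$ be the standard loop for $\delta_j$ at a fixed vertex. Consider the elements
$$g_j = \Hol \Big( \ell_j + \sum_{i < n} u(i) \ell_i \Big)$$
for the infinitely many $j \geq n$ such that $\ell_j \notin E_0 \cup \ldots \cup E_k$. Each $\chi(g_j)$ has the right first $n$ coordinates. Since $\Hol$ is injective, no translate of $D_k$ contains two of the $g_j$.
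\end{proof}

\begin{claim}
Every countable $N_1 \models T$ embeds strongly into $N'$. If $N_0 \subseteq N_1$ is a strong inclusion of countable models, then every strong embedding $j : N_0 \to N'$ extends to a strong embedding of $N_1$.
\end{claim}

\begin{proof}
We prove the second statement; for the first, omit all mention of $N_0$. By saturation, $j$ extends on the base to an elementary $\alpha : B_1 \to B'$. Since $G_0 \cap D(N_1) = D(N_0)$, we can define $\beta$ on $G_0 + D(N_1)$ by using $j$ on $G_0$ and setting $\beta(\Hol(\zeta)) = \Hol(\alpha \zeta)$.

Choose a basis $(g_i)$ of $G_1$ modulo this subspace. By Claim~\ref{generic}, we can choose elements $\beta(g_i)$ which are linearly independent modulo $j(G_0) + D(N')$ and satisfy $\chi(\beta g_i) = \chi(g_i)$. Then $\beta$ is injective on $D(N_1)$ and induces an injection $G_1 / D(N_1) \to G' / D(N')$. In particular, $\beta$ is injective.

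Now apply Lemma~\ref{lift}. In a component which meets $B_0$, take $y_v \in N_0$ and $y'_v = j(y_v)$. In any other component, take any $y_v$; a suitable $y'_v$ exists because $\chi(G') = K$. As $B_0 \prec B_1$, distinct components of $B_0$ lie in distinct components of $B_1$. So the uniqueness in Lemma~\ref{lift} shows that the resulting embedding extends $j$.
\end{proof}

Suppose now that $N$ and $N'$ are both $\aleph_1$-saturated. Applying the last claim to countable elementary submodels, we see that the isomorphisms between countable strong submodels of $N$ and $N'$ form a nonempty back-and-forth system. Thus $N \equiv N'$, and all these isomorphisms are elementary maps. By passing to saturated extensions, it follows that any two models are elementarily equivalent, and that a strong embedding is elementary on every countable elementary submodel of its domain.
\end{proof}

\begin{definition}
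A \emph{coloring} of $B \models S$ is a pair $(W, \kappa)$, where $W$ is a subspace of $K$, each $\kappa(v)$ is a $W$-orbit in $P(v)$, and $\tau_e(\kappa(e^-)) = \kappa(e^+)$ for every edge $e$. Given colorings $(W, \kappa)$ of $B$ and $(W, \kappa')$ of $B'$, an elementary embedding $\alpha : B \to B'$ is \emph{color-preserving} if $\alpha(\kappa(v)) = \kappa'(\alpha v)$ for all $v$.
\end{definition}

For any coloring we have $K_0 \subseteq H(B) \subseteq W$, as one sees by computing $\hol$ with $u_v \in \kappa(v)$. The \emph{invariants} of $N \models T$ are its base $B$, the coloring given by
$$W = \chi(G), \qquad \kappa(v) = \chi(Y(v)),$$
and the cardinal $d = \dim_F \big( \{ g \in G : \chi(g) \in H(B) \} / D(N) \big)$.

\begin{thm}
\label{invariants}
1. Every $B \models S$, with any coloring and any cardinal $d$, gives the invariants of some model of $T$. In particular, $T$ is consistent and complete.

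2. If $N$ and $N'$ are siblings, then $W = W'$, $d = d'$, and there are color-preserving embeddings in both directions between $B$ and $B'$.

3. If $W = W'$, $d = d'$ and $H(B) = H(B')$, then every color-preserving $\alpha : B \to B'$ extends to an elementary embedding $N \to N'$. If $\alpha$ is onto, it extends to an isomorphism.

Consequently, two siblings are isomorphic if and only if there is a color-preserving isomorphism between their bases.
\end{thm}

\begin{proof}
1. Let $U$ be a complement of $H(B)$ in $W$. Put $G = Z(B) \oplus F^{(d)} \oplus U$, and let $\chi$ be $\hol$, zero and the inclusion on the three summands. Fix a spanning forest of the graph, and choose $u_v \in \kappa(v)$ so that $\tau_e(u_{e^-}) = u_{e^+}$ for every edge of the forest. For any edge $e$, let $\zeta_e$ be the cycle formed by $e$ and the path in the forest from $e^+$ back to $e^-$. Define
$$Y(v) = \{v\} \times G, \qquad \chi(v, g) = u_v + \chi(g), \qquad \sigma_e(e^-, g) = (e^+, g + \zeta_e).$$
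Condition~4 holds because $\hol(\zeta_e) = \tau_e(u_{e^-}) - u_{e^+}$. Every cycle $\sum a_e e$ equals $\sum a_e \zeta_e$, so $\Hol$ is the inclusion of $Z(B)$ in $G$. This model has the required invariants.

2. An elementary embedding $N \to N'$ with base map $\alpha$ gives $W \subseteq W'$ and $\alpha(\kappa(v)) \subseteq \kappa'(\alpha v)$. It also gives $d \leq d'$, since it is strong and $H(B) \subseteq H(B')$. Now use the embedding in the other direction.

3. With $U$ as above, we can write $G = D(N) \oplus G^0 \oplus G^1$, where $G^0 \subseteq \ker \chi$ has dimension $d$ and $\chi$ maps $G^1$ isomorphically onto $U$. Decompose $G'$ in the same way, using the same $U$. Let $\beta$ be induced by $\alpha$ on the first summand, and let it be an isomorphism preserving $\chi$ on each of the other two. Since $\alpha$ preserves colors, there are points $y_v, y'_v$ as in Lemma~\ref{lift}. The resulting embedding is strong, hence elementary, and it is onto if $\alpha$ is.
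\end{proof}

\section{Finitely many siblings}

In this section we prove Theorem~\ref{finite}. The idea is to color a set $X$ relative to a choice of origin, in such a way that moving the origin alters finitely many colors. An origin which makes every color zero is unique, so it is fixed by automorphisms. An embedding can nevertheless move it, by introducing a new element of $X$.

Let $S_0$ have sorts $X$, $\Omega$ and $Q$, a function $\Omega \times X \to \Omega$ written $z + x$, and a function $\varepsilon : \Omega \to Q$. Its axioms say:

1. $X$ is infinite, $\Omega$ is nonempty, and the maps $z \mapsto z + x$ generate a free action on $\Omega$ of the vector space $F^{(X)}$ with basis $X$.

2. $Q$ is an $F$-torsor, and $\varepsilon(z + x) = \varepsilon(z) + 1$.

By an \emph{orbit} we mean an $F^{(X)}$-orbit in $\Omega$.

\begin{lem}
\label{base}
$S_0$ is complete. An embedding between models of $S_0$ is elementary if and only if it sends distinct orbits into distinct orbits.
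\end{lem}

\begin{proof}
The condition is necessary, since lying in the same orbit is expressed by a disjunction of formulas.

The map $\varepsilon$ sends each orbit onto $Q$. Hence any injection $X \to X'$, any isomorphism $Q \to Q'$, and any injection on orbits are jointly induced by an embedding: pick a point in each orbit, and send it to a point of the target orbit with the correct value of $\varepsilon$. The same procedure extends an embedding already given on a submodel whose orbits stay distinct.

In an $\aleph_1$-saturated model, $X$ is uncountable. So is the set of orbits, because for each $k$ there are infinitely many points whose pairwise differences have support of size greater than $2k$. Thus, between two such models, the isomorphisms of countable submodels whose orbits stay distinct form a nonempty back-and-forth system. We conclude as in Proposition~\ref{complete}.
\end{proof}

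Define a connection in $S_0$ with $V = \Omega \times X$ and $P_n(v) = F$, so that $P(v) = K$. For all $z, z' \in \Omega$ and $x \in X$ there is an edge from $(z,x)$ to $(z',x)$. On this edge, $\tau_{n,e}$ is translation by
$$\gamma_n(z, z', x) = \begin{cases} a(x) & \textup{if } z' = z + a \textup{ with } a \in F^{(X)} \textup{ and } |\textup{supp}(a)| \leq n, \\ 0 & \textup{otherwise.} \end{cases}$$
Each $\gamma_n$ is definable. The vector $\gamma(z, z + a, x)$ is congruent to $a(x) \one$ modulo $K_0$, and $\gamma$ vanishes between different orbits. So a coloring consists of a subspace $W \supseteq K_0$ and a function $\kappa : \Omega \times X \to K / W$ such that
\begin{align}
\kappa(z + a, x) &= \kappa(z, x) + a(x) \one && \textup{for } a \in F^{(X)}, \label{same} \\
\kappa(z', x) &= \kappa(z, x) && \textup{for } z, z' \textup{ in different orbits.} \label{different}
\end{align}

\begin{lem}
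\label{iso}
Suppose that there are color-preserving embeddings $f : B \to B'$ and $g : B' \to B$ between two colored models of $S_0$. Then there is a color-preserving isomorphism $B \to B'$. If $\one \in W$, it can be chosen to induce any given isomorphism $Q \to Q'$.
\end{lem}

\begin{proof}
Let $h : X \to X'$ be the bijection obtained from $f$ and $g$ by Fact~\ref{CB}.

\textbf{Case 1:} $\one \in W$. Then $\kappa(z,x)$ depends only on $x$, likewise for $\kappa'$, and $h$ preserves these colors. By Lemma~\ref{base}, $B$ and $B'$ have the same number of orbits. As in the proof of that lemma, $h$ and any isomorphism $Q \to Q'$ extend to an isomorphism.

\textbf{Case 2:} $\one \notin W$. If there were a second orbit, then (\ref{different}) would give $\kappa(z + x, x) = \kappa(z,x)$, contrary to (\ref{same}). So each model has one orbit. Fix $z \in \Omega$, put $z' = f(z)$, and write $g(z') = z + a$. If $h(x) = f(x)$, then $\kappa'(z', hx) = \kappa(z, x)$, and we set $b(x) = 0$. Otherwise $g(hx) = x$, so $\kappa'(z', hx) = \kappa(z,x) + a(x) \one$, and we set $b(x) = a(x)$. Then $b$ has finite support, and
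$$\kappa'(z', hx) = \kappa(z + b, x) \quad \textup{for all } x \in X.$$
There is a unique isomorphism $B \to B'$ extending $h$ and sending $z + b$ to $z'$. It preserves colors by (\ref{same}).
\end{proof}

Let $B^*$ be the colored model with
$$X = \omega, \qquad \Omega = F^{(\omega)}, \qquad Q = F, \qquad \varepsilon(z) = \sum_x z(x),$$
$$W = K_0, \qquad \kappa(z,x) = z(x) \one + K_0.$$
Note that $0$ is the only $z \in \Omega$ for which $\kappa(z, \cdot)$ vanishes identically. Hence every color-preserving automorphism of $B^*$ fixes $0$, and so fixes $Q$ pointwise. On the other hand, for $j \in F$ define $\alpha_j : B^* \to B^*$ by
$$\alpha_j(x) = x + 1, \qquad \alpha_j(z) = (j, z(0), z(1), \ldots), \qquad \alpha_j(q) = q + j$$
for $x \in X$, $z \in \Omega$ and $q \in Q$. This embedding is elementary by Lemma~\ref{base}, and it preserves colors.

\medskip

\noindent\textit{Proof of Theorem~\ref{finite}:}
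Let $T_p$ be the theory of this connection. It has SB by Theorem~\ref{invariants} and Lemma~\ref{iso}.

Let $N^* \models T_p$ be the countable model with colored base $B^*$ and $d = 0$. By Theorem~\ref{invariants}, each $\alpha_j$ extends to an elementary embedding of $N^*$ into itself. So the $p$ structures $(N^*, q)$, for $q \in Q$, are siblings. They are pairwise nonisomorphic, since automorphisms of $N^*$ fix $Q$ pointwise. Let $T'_p$ be their common theory. As $Q$ is finite, this proves part~2.

If $(N, q)$ is any model of $T'_p$, then by SB for $T_p$, each of its siblings is isomorphic to $(N, q')$ for some $q' \in Q$. Hence $T'_p$ satisfies part~1 for $n = p$. For $n = p_1 \cdots p_r$, take the union of copies of the $T'_{p_i}$ on disjoint sets of sorts. Elementary embeddings and isomorphisms then act separately on the factors, so the numbers of siblings multiply. For $n = 1$, take $T_2$. $\square$

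\begin{remark}
By Theorem~\ref{necessary}, $T_p$ is superstable and nonmultidimensional and has NOTOP. So these examples are classifiable in Shelah's sense.
\end{remark}

\section{Coding sets of reals}

We now prove part~2 of Theorem~\ref{main}. Let $p = 2$, fix $\varphi$ and $u$, and take $k$ and the sets $C_m$ from Lemma~\ref{normal}. In section~4, two siblings were distinguished by naming a point of $Q$. Here we arrange that a total set $A$ has the same effect as such a constant, and that the distinction disappears as soon as $A^k$ meets some $C_m$.

Let $S$ be obtained from $S_0$ by making two additions.

First, add $F$-torsors $Q_s$ for $s \in 2^{<\omega}$, with $Q_\emptyset = Q$, and maps $+_s : Q_{s0} \times Q_{s1} \to Q_s$ satisfying
$$(q + i) +_s (q' + j) = (q +_s q') + i + j \quad \textup{for } i, j \in F.$$
Call this system $\QQ$. Any isomorphism $Q \to Q'$ extends, level by level, to an isomorphism $\QQ \to \QQ'$. The automorphisms of $\QQ$ translate each $Q_s$ by $\mu(s)$, where $\mu : 2^{<\omega} \to F$ is any function such that
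\begin{equation}
\label{measure}
\mu(s) = \mu(s0) + \mu(s1) \quad \textup{for all } s.
\end{equation}
In particular, they have order at most $2$.

Second, add a sort $R$ with unary predicates $U_t$ for $t \in (2 \times 2)^{<\omega}$. The axioms say that $U_\emptyset = R$, and that the four sets $U_{t^\frown i}$ are disjoint subsets of $U_t$ whose union omits infinitely many points of $U_t$. Each $r \in R$ determines a finite or infinite sequence $\rho(r) = \bigcup \{ t : r \in U_t \}$, which we view as a pair $(x_r, y_r)$ of binary sequences of equal length. For $B \models S$, let
$$A(B) = \{ \rho(r) : r \in R \textup{ and } \rho(r) \textup{ is infinite} \}.$$
This can be any subset of $2^\omega \times 2^\omega$.

The theory of $R$ is complete and eliminates quantifiers, and $R$ does not interact with the other sorts. The proof of Lemma~\ref{base} works with $\QQ$ in place of $Q$. So Lemma~\ref{base} holds for $S$ as well.

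Enlarge the connection of section~4 by making each $r \in R$ a new vertex, with
$$P_n(r) = \begin{cases} Q_{x_r \upharpoonright n} & \textup{if } \rho(r) \textup{ has length at least } n, \\ F & \textup{otherwise.} \end{cases}$$
For each $m$ and each $\bar{r} \in R^k$, add a loop $e$ at $r_1$. Let $\tau_{n,e}$ be translation by $1$ if every $\rho(r_i)$ has length at least $n$ and $(\rho(r_1) \upharpoonright n, \ldots, \rho(r_k) \upharpoonright n)$ belongs to the tree for $C_m$. Otherwise let it be the identity. For fixed $m$ and $n$, these definitions involve only finitely many $U_t$.

Thus $\tau_e$ is translation by $\one$ if $(\rho(r_1), \ldots, \rho(r_k)) \in C_m$, and by an element of $K_0$ otherwise. A coloring of $B$ is therefore a coloring of its $S_0$-part together with arbitrary $W$-orbits $\kappa(r) \subseteq P(r)$, subject to just one more condition:

\medskip
$(\dagger)$ If $A(B)^k$ meets some $C_m$, then $\one \in W$.
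\medskip

Let $T_{\varphi,u}$ be the theory of this connection. Its axioms are uniformly computable from $u$. Since it is complete, so is its set of consequences.

\begin{prop}
\label{fails}
If $\varphi(u)$ holds, then $T_{\varphi,u}$ fails SB.
\end{prop}

\begin{proof}
Let $A$ be total, with $A^k$ disjoint from every $C_m$. Extend the colored model $B^*$ to $B \models S$ by taking $Q_s = F$, letting $+_s$ be addition, and choosing $R$ so that $A(B) = A$. Then $P(r) = K$, and we put $\kappa(r) = K_0$ for all $r \in R$. Condition $(\dagger)$ holds vacuously. Let $B'$ be the same colored structure with $\varepsilon + 1$ in place of $\varepsilon$. Let $N$ and $N'$ be the corresponding models with $d = 0$.

The map which agrees with $\alpha_1$ on $X \cup \Omega$ and is the identity on $\QQ$ and $R$ is a color-preserving embedding both of $B$ into $B'$ and of $B'$ into $B$. Since $H(B) = H(B') = K_0$, the models $N$ and $N'$ are siblings by Theorem~\ref{invariants}.

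Suppose that $\alpha : B \to B'$ is a color-preserving isomorphism. It fixes $0 \in \Omega$, so it acts on $\QQ$ by some $\mu$ with $\mu(\emptyset) = 1$. By (\ref{measure}), there is $x \in 2^\omega$ such that $\mu(x \upharpoonright n) = 1$ for every $n$. As $A$ is total, $x = x_r$ for some $r \in R$. But then
$$\alpha(\kappa(r)) = \one + K_0 \neq K_0 = \kappa(\alpha r),$$
a contradiction. So $N \ncong N'$.
\end{proof}

\begin{prop}
\label{holds}
Every $N \models T_{\varphi,u}$ has at most two siblings. If it has two, then $\varphi(u)$ holds and $|N| \geq 2^{\aleph_0}$.
\end{prop}

\begin{proof}
Let $N'$ be a sibling of $N$, and let $f : B \to B'$ and $g : B' \to B$ be color-preserving. Each $Q_s$ is finite, so $g \circ f$ restricts to an automorphism of $\QQ$. After replacing $g$ by $g \circ f \circ g$, we may assume that this automorphism is trivial. Identify $\QQ$ with $\QQ'$ by means of $f$. Then $f$ and $g$ both preserve the pair $(\rho(r), \kappa(r))$, so by Fact~\ref{CB} some bijection $h_R : R \to R'$ preserves it too.

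Lemma~\ref{iso} gives a color-preserving isomorphism $h_0$ between the $S_0$-parts, which we choose to be the identity on $Q$ if $\one \in W$. If $h_0$ is the identity on $Q$, then $h_0$, $h_R$ and the identity on $\QQ$ form a color-preserving isomorphism, and $N \cong N'$.

Suppose instead that $h_0$ translates $Q$ by $1$. Then $B'$ is isomorphic, as a colored model, to $B$ with $\varepsilon + 1$ in place of $\varepsilon$. This determines $N'$ up to isomorphism, and proves the first assertion. Also $\one \notin W$, so by $(\dagger)$ the set $A(B)^k$ misses every $C_m$. By Lemma~\ref{normal}, it remains only to show that $N \cong N'$ if $A(B)$ is not total.

Pick $x \in 2^\omega$ different from every $x_r$. Let $\mu(s) = 1$ if $s$ is an initial segment of $x$, and $\mu(s) = 0$ otherwise. This satisfies (\ref{measure}), and the resulting automorphism of $\QQ$ agrees with $h_0$ on $Q$. It translates each $P(r)$ by an element of $K_0$, so it fixes $\kappa(r)$. Together with $h_0$ and $h_R$, it gives a color-preserving isomorphism $B \to B'$.
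\end{proof}

Propositions~\ref{fails} and \ref{holds} establish part~2 of Theorem~\ref{main}.

\section{Arbitrary countable theories}

For the upper bound, we must show that the failure of SB can always be certified by a set of reals. The obstacle is that two siblings may be distinguished by uncountable dimensions, and a small model of set theory can be wrong about which dimensions are equal. We deal with this by enlarging the siblings until the dimensions really are different.

\textbf{Until Theorem~\ref{upward}, $T$ is a countable complete theory which is superstable and nonmultidimensional and has NOTOP.} Such a theory has NDOP, so it is classifiable. We work in the monster model $\C$ of $T^{eq}$, and tuples may have countably infinite length.

Recall that $M \na N$ means that $M \prec N$ and that, for every finite $A \subseteq M$, each formula over $M$ with a solution in $N \setminus M$ has a solution in $M \setminus \acl(A)$. Every countable subset of $N$ lies in a countable $M \na N$, and the $na$-substructures of $N$ are closed under unions of chains.

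We use the following results of Shelah and of Shelah and Buechler. See chapters~IV and XII of \cite{shelah} for parts~1 and 2, and \cite{SB} and section~8.3 of \cite{pillay} for parts~3 and 4. The structure theory is surveyed in section~2 of \cite{HHL}.

\begin{fact}
\label{structure}
1. There is a constructible model over the union of any family of models which is independent over a common submodel. A constructible model over a set is prime and atomic over it, and is unique up to isomorphism over it.

2. Suppose that $A$ contains a model $M$. If $A$ is independent from $C$ over $M$, then a formula isolating a type over $A$ isolates a type over $A \cup C$. Any set atomic over $A$ is dominated by $A$ over $M$.

3. If $M \na N$, $M \prec N' \prec N$ and $N' \neq N$, then some $b \in N$ realizes a regular type over $M$ and is independent from $N'$ over $M$.

4. If $M \na N$ is countable and $b \in N$, then there is a countable $L \prec N$ which contains $M b$ and is dominated by $b$ over $M$.
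\end{fact}

Part~3 is the three-model lemma; its nonorthogonality hypothesis is automatic because $T$ is nonmultidimensional. We also recall that a tuple atomic over a set is atomic over a countable subset $A_0$, and that its type over $A_0$ is then realized in every model containing $A_0$.

\begin{definition}
Let $M$ be a countable model.

1. A \emph{model type with base $M$} is the type over $M$ of a tuple enumerating a proper elementary extension of $M$, or the nonforking extension of such a type to a larger model.

2. A \emph{leaf} over $M$ is a tuple enumerating an elementary extension of $M$, whose first entry realizes a regular type over $M$ and dominates the whole tuple over $M$.

3. If $q$ is a model type with base $M \prec N$, then $\dim(q, N) = |I| + \aleph_0$, where $I$ is a maximal $M$-independent set of realizations of $q | M$ in $N$.
\end{definition}

Given an $M$-independent family and a set $A$, we can discard at most $|A| + \aleph_0$ members so that the rest are jointly independent from $A$ over $M$. Hence $\dim(q,N)$ does not depend on $I$, and it can be computed over any countable submodel of $N$ containing the base.

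\begin{lem}
\label{sums}
1. If $(L_i)_{i \in I}$ are $N$-independent realizations of model types over a model $N$, then there is a constructible model over $N \cup \bigcup_i L_i$.

2. Let $M \na N$ be countable. Then $N$ is constructible over $M$ together with any maximal $M$-independent set of leaves in $N$. If $I$ is an $M$-independent set of realizations in $N$ of one model type with base $M$, then every permutation of $I$ extends to an element of $\Aut(N / M)$.
\end{lem}

\begin{proof}
1. By Fact~\ref{structure}(1), there is a constructible model $N_i$ over each $N \cup L_i$. By domination, the $N_i$ are independent over $N$. By Fact~\ref{structure}(2), their constructions can be concatenated into a construction over $N \cup \bigcup_i L_i$. Follow this with the construction of a model over $\bigcup_i N_i$.

2. Start with any $M$-independent family of models between $M$ and $N$, and add a maximal set of leaves subject to keeping independence. Let $N' \prec N$ be constructible over $M$ and the resulting family. If $N' \neq N$, then parts~3 and 4 of Fact~\ref{structure} give a further independent leaf. So $N' = N$, which proves the first assertion. If the starting family is $I$, then by stationarity any permutation of $I$ is elementary over $M$ and the added leaves. It extends to $N$ by the uniqueness of constructible models.
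\end{proof}

The next proposition adapts Shelah's characterization of models by dimension quantifiers (chapter~XIII of \cite{shelah}). Baldwin, Laskowski and Shelah \cite{BLS} observed that this characterization makes nonisomorphism persist under forcings which preserve cardinals and add no countable sets. Since cardinals will not be preserved in our setting, we need the invariants in a more explicit form.

\begin{prop}
\label{criterion}
Let $M$ be countable, with $M \na N$ and $M \na N'$. Suppose that $N$ and $N'$ realize the same types of tuples over $M$, and that $\dim(q, N) = \dim(q, N')$ for every model type $q$ with base $M$. Then $N$ and $N'$ are isomorphic over $M$.
\end{prop}

\begin{proof}
A family of leaves is independent over $M$ just in case their first entries are. Forking is a pregeometry on the realizations of each nonorthogonality class of regular types, and independence can be tested one class at a time. So the independent sets of leaves are the independent sets of a pregeometry, and ``rank'' will refer to this pregeometry.

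List the types over $M$ of leaves as $(q_\xi)_{\xi < \lambda}$. Let $X_\xi$ be the set of realizations of $q_\xi$ in $N$, and let $d_\xi$ be its rank over $X_{<\xi} = \bigcup_{\eta < \xi} X_\eta$. Define $d'_\xi$ in the same way from $N'$. Then $N$ has a maximal independent set of leaves containing exactly $d_\xi$ realizations of each $q_\xi$, and similarly for $N'$. By Lemma~\ref{sums}, stationarity and the uniqueness of constructible models, it suffices to show that $d_\xi = d'_\xi$.

We first observe:

\medskip
$(*)$ Every independent subset of $X_\xi$ of finite size $k$ has rank $\min(k, d_\xi)$ over $X_{<\xi}$.
\medskip

Indeed, extend the subset to a basis $I$ of $X_\xi$. Each permutation of $I$ extends to an element of $\Aut(N / M)$, which preserves $X_{<\xi}$. So all $k$-element subsets of $I$ have the same rank over $X_{<\xi}$. Since $I$ has rank $d_\xi$ over $X_{<\xi}$, this gives $(*)$. The same holds in $N'$.

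Suppose that $d_\xi < d'_\xi$. If $d_\xi$ is infinite, then $(*)$ shows that a basis of $X_\xi$ stays independent over $X_{<\xi}$. So $d_\xi = \dim(q_\xi, N)$, and likewise $d'_\xi = \dim(q_\xi, N')$, contrary to hypothesis. If $d_\xi$ is finite, put $k = d_\xi + 1$. There are $k$ independent realizations of $q_\xi$ in $N'$, and hence also in $N$. The latter have rank less than $k$ over some finite subset of $X_{<\xi}$. Realizing the type of this configuration in $N'$ contradicts $(*)$ for $N'$.
\end{proof}

\begin{remark}
If $M \na \C$ is countable, then Proposition~\ref{criterion} applies to any two models which are bi-embeddable over $M$. So naming the elements of $M$ gives a countable theory with SB. This bears on the closing question of \cite{GL2}, where SB is obtained by naming an $a$-saturated model.
\end{remark}

Let $\textup{ZFC}^*$ be a finite fragment of ZFC which proves the results of this section so far, together with the elementary set theory and stability theory used below.

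\begin{thm}
\label{upward}
Let $T$ be any countable complete theory, and let $\MM$ be a transitive model of $\textup{ZFC}^*$ which is closed under countable sequences. If $T$ fails SB in $\MM$, then $T$ fails SB.
\end{thm}

\begin{proof}
By Theorem~\ref{necessary}, we may assume that $T$ is superstable and nonmultidimensional and has NOTOP. A failure of any of these properties has a countable witness (for NOTOP, an Ehrenfeucht-Mostowski model obtained by Morley's method). So they also hold in $\MM$.

Let $N_0$ and $N_1$ be nonisomorphic siblings in $\MM$. Every tuple from these models belongs to $\MM$, as does every type of a tuple over a countable subset of one of them. Forking, isolation and $\na$ are absolute. In particular, all model types over $N_0$ or $N_1$ belong to $\MM$. Put $\theta = (|N_0| + |N_1|)^{\aleph_0}$, and write $\theta^{+\alpha}$ for its $\alpha$th successor. These cardinals are computed in the real universe.

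Let $N$ be either $N_0$ or $N_1$. For a model type $q$ over $N$, let $w(q)$ be the ordinal such that
$$\MM \models \dim(q, N) = \aleph_{w(q)}.$$
Choose an $N$-independent family $(L_i)_{i \in I}$ consisting of $\theta^{+w(q)}$ realizations of each model type $q$ over $N$ with $w(q) > 0$. Write $q_i = \tp(L_i / N)$, and $L_J = (L_i)_{i \in J}$ for $J \subseteq I$. By Lemma~\ref{sums}, there is a model $N^+$ which is constructible over $N \cup L_I$.

We will use the following observation twice.

\medskip
$(**)$ Let $J \subseteq I$ be countable and nonempty, with $w(q_i) \geq \alpha > 0$ for all $i \in J$. Let $M \prec N$ be countable and contain the bases of these $q_i$. Then, in the sense of $\MM$, the model $N$ contains $\aleph_\alpha$ many $M$-independent realizations of $\tp(L_J / M)$.
\medskip

To see this, work in $\MM$ and choose the realizations of the types $q_i | M$ one at a time. At each stage fewer than $\aleph_\alpha \leq \dim(q_i, N)$ elements have been used, so there is a realization independent from all of them.

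\begin{claim}
\label{types}
If $M \prec N$ is countable, then $N$ and $N^+$ realize the same types of tuples over $M$. Consequently $N \na N^+$, and if $M \na N$, then $M \na N^+$.
\end{claim}

\begin{proof}
A tuple from $N^+$ is atomic over $M_1 \cup L_J$, for some countable $J$ and some countable $M_1 \prec N$ containing $M$ and the bases of the $q_i$ for $i \in J$. By $(**)$, $\tp(L_J / M_1)$ is realized in $N$. By atomicity, so is the type of the given tuple over $M_1$. The other assertions follow from the definition of $\na$.
\end{proof}

\begin{claim}
\label{dimensions}
For every model type $q$ over $N$, we have $\dim(q, N^+) + \theta = \theta^{+w(q)}$.
\end{claim}

\begin{proof}
Put $\mu = \theta^{+w(q)}$. The left side is at least $\mu$ by construction. Suppose that $\dim(q, N^+) > \mu$.

Let $I_0 = \{ i : w(q_i) \leq w(q) \}$, and let $N' \prec N^+$ be constructible over $N \cup L_{I_0}$. There are at most $\theta$ model types over $N$, so $|N'| \leq \mu$. By domination, the remaining $L_i$ are $N'$-independent realizations of the types $q_i | N'$. Hence some $N'' \prec N^+$ is constructible over $N' \cup L_{I \setminus I_0}$. In fact $N'' = N^+$. Otherwise Fact~\ref{structure}(3) would give an element of $N^+ \setminus N$ independent from $L_I$ over $N$, although $L_I$ dominates $N^+$ over $N$.

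Since $\dim(q, N^+) > |N'|$, some tuple $b$ in $N^+$ realizes $q | N'$. It is atomic over $M' \cup L_J$, for some countable $M' \prec N'$ and some countable $J \subseteq I \setminus I_0$. Here $J \neq \emptyset$, as $b$ is not contained in $N'$. We may assume that $M'$ contains a countable $M_1 \prec N$ which includes the bases of $q$ and of the $q_i$ for $i \in J$. By Claim~\ref{types}, there is a copy $M'' \prec N$ of $M'$ over $M_1$.

The type $\tp(M' L_J b / M_1)$ belongs to $\MM$, and we now work in $\MM$. By $(**)$, $N$ contains $M''$-independent tuples $L^\nu$, for $\nu < \aleph_{w(q) + 1}$, each realizing the nonforking extension of $\tp(L_J / M_1)$ to $M''$. By stationarity and atomicity, there are tuples $b^\nu$ in $N$ such that
$$\tp(M'' L^\nu b^\nu / M_1) = \tp(M' L_J b / M_1).$$
Each $b^\nu$ realizes $q | M''$ and is dominated by $L^\nu$ over $M''$. So the $b^\nu$ are independent over $M''$, contradicting the definition of $w(q)$.
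\end{proof}

\begin{claim}
\label{move}
Every countable subset of $N^+$ can be moved into $N$ by an automorphism of $N^+$.
\end{claim}

\begin{proof}
By taking unions of alternating chains, find a countable $L \prec N^+$ containing the given set and a countable $M \na N$ such that $M \prec L$ and $L$ is independent from $N$ over $M$. We may assume that $L \neq M$. By Claim~\ref{types}, $M \na N^+$ and some $L' \subseteq N$ realizes $\tp(L / M)$. Then $L$ and $L'$ are independent over $M$, so Lemma~\ref{sums} gives an automorphism exchanging them.
\end{proof}

We now show that $N_0^+$ and $N_1^+$ are nonisomorphic siblings. Let $f : N_0 \to N_1$ be an elementary embedding in $\MM$. The map $q \mapsto f(q) | N_1$ is injective on model types and does not decrease $w$. So $f$ extends to an elementary map which sends the tuples added to $N_0$ to tuples added to $N_1$. By primeness, it extends further to an elementary embedding $N_0^+ \to N_1^+$. The other direction is symmetric.

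Suppose that $h : N_0^+ \to N_1^+$ is an isomorphism, and fix a countable $M \na N_0$. By Claim~\ref{move}, we may assume that $h(M) \subseteq N_1$. Since $M \na N_0^+$, we have $h(M) \na N_1^+$, and hence $h(M) \na N_1$. The countable map $h \upharpoonright M$ belongs to $\MM$; use it to identify $M$ with $h(M)$. By Claim~\ref{types}, $N_0$ and $N_1$ realize the same types over $M$. By Claim~\ref{dimensions}, each model type with base $M$ has the same value of $w$ in $N_0$ and in $N_1$. Proposition~\ref{criterion}, applied in $\MM$, now shows that $N_0 \cong N_1$ in $\MM$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}:}
Part~2 was proved in section~5. For part~1, let $\sigma(T)$ say that there is a binary relation $\mathcal{E}$ on $2^\omega$ such that:

(i) $\mathcal{E}$ is well-founded and extensional;

(ii) every countable subset of $2^\omega$ is the set of $\mathcal{E}$-predecessors of some point;

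(iii) $(2^\omega, \mathcal{E})$ satisfies $\textup{ZFC}^*$, and satisfies that the point representing the real $T$ is a theory without SB.

These three conditions quantify only over reals and natural numbers, so $\sigma$ is $\Sigma^2_1$. If $\sigma(T)$ holds, then Theorem~\ref{upward} applies to the transitive collapse of $(2^\omega, \mathcal{E})$, and $T$ fails SB.

Conversely, suppose that $T$ fails SB. By the reflection theorem, there is an ordinal $\gamma$ of uncountable cofinality such that $V_\gamma$ satisfies $\textup{ZFC}^*$ and ``$T$ fails SB.'' Take an elementary submodel of $V_\gamma$ of size $2^{\aleph_0}$ which is closed under countable sequences. Any copy of it with universe $2^\omega$ witnesses $\sigma(T)$. $\square$

\medskip

Part~2 of Theorem~\ref{main}, applied to a true sentence $\varphi$, gives a theory whose smallest counterexample to SB has size $2^{\aleph_0}$. The models built in Theorem~\ref{upward} can be much larger, so our argument leaves the following open.

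\begin{quest}
If a countable complete theory fails SB, must it have nonisomorphic siblings of size at most $2^{\aleph_0}$?
\end{quest}

\end{document}
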